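# Distances in tree-decorated maps: the phase transition and the exact logarithmic correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fredes and Sepúlveda introduced planar maps with $f$ faces decorated by a subtree with $m$ edges, in order to interpolate between uniform maps and spanning-tree-decorated maps. For triangulations we determine the diameter exponent for every $m$. When $m=f^\beta$, it equals $1/4$ up to $\beta=1/2$ and then grows linearly to the exponent of $\sqrt2$-Liouville quantum gravity. When $m=O(\sqrt f)$, we show that map distances between tree vertices are asymptotic to $K/\log m$ times tree distances. Here $K=2\sqrt2\,\pi$ for triangulations and $K=2\sqrt3\,\pi$ for quadrangulations. In particular the tree, with the metric of the map, converges to the continuum random tree.

## 1. Introduction

Let $(M,T)$ be uniform among pairs in which $M$ is a rooted planar triangulation or quadrangulation with $f$ faces and $T$ is a subtree with $m$ edges. Loops and multiple edges are allowed. Write $d_M$ and $d_T$ for the two graph distances. Fredes and Sepúlveda [FS20] introduced this model to understand how the metric passes from that of a uniform map to that of a spanning-tree-decorated map.

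### Previous results

* For $m=1$, distances have order $f^{1/4}$ and the scaling limit is the Brownian map [LG, Mi].
* A spanning-tree-decorated general map with $n$ edges has diameter $n^{1/d+o(1)}$, by Gwynne and Pfeffer [GP], building on [GHS19, GHS20, DG]. Here $d\in(3.55,3.64)$ is the dimension of $\sqrt2$-Liouville quantum gravity. A recent preprint [O], which we do not use, gives the scaling limit of these maps.
* For quadrangulations with $m\sim\sigma\sqrt f$, Fredes and Sepúlveda [FS23] proved that the $d_M$-diameter of $T$ lies between $f^{1/4}/(\log f)^{a}$, for every $a>1$, and $o(f^{1/4})$. So the tree collapses to a point in their scaling limit, the "shocked map".

I know of no earlier determination of the exponent for non-spanning trees with $m\ge f^{1/2+\varepsilon}$.

### New results

**Theorem 1.** *Let $M$ be a triangulation, let $f\to\infty$ through even values, and let $1\le m\le f/2+1$ be arbitrary. Put*
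$$R=f^{1/4}\max(1,m^2/f)^{1/d-1/4}.$$
*For every $\varepsilon>0$, with probability tending to one,*
$$f^{-\varepsilon}R\le\operatorname{diam}M\le f^{\varepsilon}R .$$
*If $m\ge\sqrt f$, the same bounds hold for the $d_M$-diameter of $T$, and the failure probability is smaller than every power of $f$.*

For $m=f^{\beta+o(1)}$ the exponent is therefore
$$\tfrac14+(2\beta-1)^+\big(\tfrac1d-\tfrac14\big).$$
A tree containing any positive fraction of the vertices already gives the exponent $1/d$.

**Theorem 2.** *Let $m\to\infty$ with $m=O(\sqrt f)$. Put $K=2\sqrt2\,\pi$ for triangulations and $K=2\sqrt3\,\pi$ for quadrangulations. Then, in probability,*
$$\frac1{\sqrt m}\max_{u,v\in T}\Big|\frac{\log m}{K}\,d_M(u,v)-d_T(u,v)\Big|\longrightarrow0 .$$
*Consequently $\big(T,\frac{\log m}{K\sqrt{2m}}\,d_M\big)$ converges in law, in the Gromov–Hausdorff sense, to the tree coded by a standard Brownian excursion.*

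In the setting of [FS23], the tree thus has diameter of exact order $f^{1/4}/\log f$, and it has a nontrivial limit at that scale. Theorem 1 is proved only for triangulations, and no scaling limit is claimed for $m\gg\sqrt f$.

### Methods

Sections 2–5 prove Theorem 1. The main new fact is exact: an Eden exploration of a Boltzmann triangulation, started from a suitable random arc, branches along a uniform binary tree with independent exponential edge lengths. Eden peeling appears in [MS, CLG]. The comparison with the mated-CRT map by strong coupling follows an idea of [GHS20].

Sections 6–8 prove Theorem 2 by renormalisation. If a unit of tree length costs $c$ at some scale, a useful shortcut appears at that scale with probability of order $c$. The cost at the next scale is then $c-\text{const}\cdot c^2$. The a priori bound of Lemma 12 is the argument of [FS23]. The passage to finite maps follows the restriction method of [BCFS, FS23].

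Throughout, $C$ denotes constants that may change, and harmless integer parts are omitted. "W.h.p." means with probability tending to one.

## 2. Preliminaries

By [FS20], cutting $M$ along $T$ gives two independent objects: a uniform plane tree $T$, and a uniform map $Q$ with $f$ inner faces and a simple boundary of length $p=2m$. We call the boundary vertices $0,\dots,2m-1$ of $Q$ **points**. They are the corners of $T$, so $d_T$ and $d_M$ are pseudometrics on points. Points with $d_T(x,y)=0$ are **glued**.

Until the end of Section 5, $Q$ is a triangulation. It has $n=f/2-m+1$ inner vertices. By [Kr], the number of such triangulations is
$$N(n,p)=4^{n-1}\frac{p\,(2p)!\,(2p+3n-5)!!}{(p!)^2\,n!\,(2p+n-1)!!}.$$
Put $\lambda_c=1/(12\sqrt3)$. Stirling's formula gives, as $n\to\infty$ and uniformly for $p=O(\sqrt n)$,
$$N(n,p)\sim C_p\,\lambda_c^{-n}n^{-5/2}e^{-2p^2/(3n)},\qquad C_p=\text{const}\cdot3^p\,p\binom{2p}{p}.\tag{1}$$

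For $\ell\in(1,\infty]$ define
$$h=\frac{1-1/\ell}{4},\quad \lambda=\frac h{(1+8h)^{3/2}},\quad z_c=\frac1{4+32h},\quad z=4hz_c,\quad \alpha=\frac\lambda z,\quad\delta=\frac\alpha{\sqrt\ell}.$$
Note that $\alpha\in[3^{-1/2},1]$. The Boltzmann law gives weight $\lambda$ to each inner vertex. Its partition function $Z_p$ satisfies [Kr, Bu]
$$\frac\lambda x+2\sum_{i\ge0}Z_{i+1}x^i-1=\frac\lambda x\Big(1-\frac xz\Big)\sqrt{1-\frac x{z_c}},$$
$$Z_p=(2+16h)^p\,\frac{(2p-5)!!}{p!}\,\frac{p/\ell+6h}{4(1+8h)^{3/2}}\qquad(p\ge2).$$
Put $q_i=z^iZ_{i+1}$. The second formula gives, uniformly in $\ell$ and for $p\ge2$,
$$z_c^pZ_p\asymp\zeta(p):=p^{-5/2}(1+p/\ell),\qquad z_cZ_{p+1}\le Z_p,\qquad q_i\le C(i+1)^{-5/2}.\tag2$$
The first formula and its derivative at $x=z$ give
$$2\sum_{i\ge0}q_i=1-\alpha,\qquad2\sum_{i\ge0}iq_i=\alpha-\delta.\tag3$$

**Peeling** a side of an unexplored hole of perimeter $p$ reveals the triangle behind it. There are three kinds of outcome.

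* The third vertex is new, with probability $\lambda Z_{p+1}/Z_p$.
* It is a prescribed vertex of the hole, creating holes of perimeters $j$ and $p+1-j$, with probability $Z_jZ_{p+1-j}/Z_p$. Here $1\le j\le p$.
* If $p=2$, the hole is empty and closes, with probability $1/Z_2$.

The new holes contain independent Boltzmann triangulations.

Until the end of Section 5 we fix
$$\ell=\min\Big\{\sqrt f,\ 1+\frac{\max(n,1)}{4m}\Big\}\asymp\min(\sqrt f,f/m),\qquad L=\log f.$$
An event holds **with overwhelming probability** (w.o.p.) if it fails with probability $O(f^{-A})$ for every $A$. This property survives conditioning on an event of probability at least $f^{-C}$.

**Lemma 3.** *The Boltzmann triangulation of the $2m$-gon has exactly $n$ inner vertices with probability at least $f^{-C}$. W.o.p. all degrees in $Q$ are at most $L^2$.*

*Proof.* If $\ell=1+n/(2p)$, then $4h=n/(n+2p)$, and Stirling's formula gives $N(n,p)\lambda^nz_c^p\ge f^{-C}$. The same bound holds for $n=0$ and $\ell=1+1/(2p)$. Lowering $\ell$ to $\sqrt f$ increases $z_c$. It changes $\lambda^n$ by a bounded factor, because $\lambda=\lambda_c(1-O(\ell^{-2}))$. Since $z_c^pZ_p\le C$, the first claim follows.

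For the degrees, follow the corners that a vertex $v$ has in unexplored holes. A *move* at a corner peels the side to its left. If the corner thereby passes into a 2-gon from a hole of another perimeter, the move peels once more.

Each peeling doubles the corner with probability $Z_1$, by revealing a loop at $v$. In a 2-gon it removes the corner with probability $1/Z_2$. From any other hole, the corner passes into a 2-gon with probability at least $Z_2/12$. This follows from (2) for perimeter at least 3, and for perimeter 1 the probability is $1-Z_1$.

Now $Z_1\le(2-\sqrt3)/4$ and $Z_2\le3\sqrt3/4$. So a move changes the number of corners by a bounded amount, with mean at most
$$Z_1-\tfrac1{12}(1-Z_1Z_2)<-0.009 .$$
Hence the degree of a vertex inside a Boltzmann hole has a uniform exponential tail. Apply this to each boundary vertex, and to each of the first $n$ inner vertices at the time a peeling discovers it. ∎

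## 3. A uniform tree inside a Boltzmann triangulation

A **mixed hole** has a boundary made of a passive arc of $a\ge1$ sides and an active arc of $k\ge1$ sides. In the Eden exploration each active side is peeled at rate 1. Newly created sides are active, and they are the *children* of the peeled side.

If the third vertex lies on the active arc, a hole with only active sides is cut off. We call it a **pocket** and keep exploring it. If the third vertex is interior to the passive arc, the hole splits into two mixed holes. A mixed hole can close only when $a=k=1$.

The genealogy of the mixed holes, with lifetimes as edge lengths, is a planted binary plane tree $\mathcal T$. Its leaves are the passive sides, in order.

Define
$$v_a=\sum_{k\ge1}z^kZ_{a+k},\qquad\nu_a(k)=z^kZ_{a+k}/v_a .$$
By (2), $\nu_a(k+1)\le(1-1/\ell)\nu_a(k)$. So $\nu_a$ has mean at most $\ell$, and $\nu_a(1)\ge1/\ell$.

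**Proposition 4.** *Start from a Boltzmann mixed hole whose active length has law $\nu_a$. Then $\mathcal T$ is a uniform planted binary plane tree with $a$ leaves, with independent exponential edge lengths of rate $\alpha$. Given the splits up to time $t$, a mixed hole alive at time $t$ with passive length $a'$ has active length of law $\nu_{a'}$.*

*Proof.* Kill the active-length chain when the hole splits or closes. State $k$ is entered from $k-1$ by peeling any of $k-1$ sides. It is entered from $k+i$, $i\ge0$, by cutting off a pocket of perimeter $i+1$, which can be done in $2k$ ways. By (3), the net flux into $k$ under $\nu_a$ is
$$\nu_a(k)\Big[(k-1)\alpha+2k\sum_iq_i-k\Big]=-\alpha\,\nu_a(k).$$
The chain makes finitely many jumps and $\sum_kk\nu_a(k)<\infty$. So its sub-probability law at time $t$ is $e^{-\alpha t}\nu_a$.

A split into holes $(a_1,k_1)$ and $(a_2,k_2)$ arises in exactly one way, from $k=k_1+k_2-1$. Its probability density at time $t$ is
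$$e^{-\alpha t}\,\frac{z^{k_1+k_2-1}Z_{a_1+k_1}Z_{a_2+k_2}}{v_a}
=\alpha e^{-\alpha t}\cdot\frac{v_{a_1}v_{a_2}}{\alpha z\,v_a}\cdot\nu_{a_1}(k_1)\nu_{a_2}(k_2).$$
So the two holes restart independently from $\nu_{a_1}$ and $\nu_{a_2}$. The product of the middle factors over all splits telescopes to $v_1^a/((\alpha z)^{a-1}v_a)$, which does not depend on the shape. ∎

The next lemma says that the triangulation is thin around $\mathcal T$.

**Lemma 5.** *In the same setting, each of the following has probability at most $Ca\ell e^{-\delta t}$.*

1. *Some mixed hole at time $t$ has active sides descending from two different initial sides.*
2. *Some pocket is not fully explored at time $t$ after its creation.*

*Proof.* (1) Put a mark on each interior vertex of the initial active arc. When a triangle cuts off a marked vertex, move the mark to the third vertex of the triangle. Delete a mark when it reaches an end of the active arc. Adjacent active sides with different initial ancestors are always separated by a mark.

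Give weight $\nu_a(k)$ to each pair (length $k$, position of a mark), and compute the flux as before. There are two changes. First, a new vertex cannot be marked, so $k-1$ becomes $k-2$. Second, suppose a pocket of perimeter $i+1$ is cut off and the third vertex ends up marked. Then the mark has $i$ extra possible previous positions, for each of the two directions. The net flux is therefore
$$\nu_a(k)\Big[(k-2)\alpha+2k\sum_iq_i+2\sum_iiq_i-k\Big]=-(\alpha+\delta)\nu_a(k).$$

At a split, the interior vertices of the two new active arcs correspond bijectively to those of the old arc. By induction on $a$, the expected number of marks at time $t$ is at most $e^{-\delta t}$ times the expected total active length of the mixed holes. That expected length is at most $a\ell$.

(2) Consider the branching system of fully active holes, and give perimeter $k$ the weight $q_{k-1}$. The net flux into $k$ is
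$$q_{k-1}\Big[(k-1)\alpha+2\sum_i(k+i)q_i-k\Big]=-\delta\,q_{k-1}.$$
So, starting from these weights, the mean number of holes at time $t$ is at most $e^{-\delta t}$. By Proposition 4, a mixed hole creates pockets of perimeter $i+1$ at mean rate at most $2\ell q_i$. The mean total length of $\mathcal T$ is $(2a-1)/\alpha$. The claim follows. ∎

Now explore $Q$ with one active boundary side and $a=2m-1$. This is the situation above, conditioned on $k=1$ and on the number of inner vertices. By Lemma 3 the conditioning has probability at least $f^{-C}$. Identify each point with the leaf of an adjacent passive side.

The contour of the tree in Proposition 4 has a standard description [NP]. It is an excursion of a walk with alternating exponential rises and falls of rate $\alpha/2$, conditioned to have $a$ peaks. This conditioning has probability of order $a^{-3/2}$. In particular, w.o.p. every element of $\mathcal T$ is within $L^2$ of a leaf.

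**Proposition 6.** *W.o.p. every vertex of $Q$ is within $CL^4\sqrt\ell$ of the boundary, and for all points $x,y$,*
$$d_{\mathcal T}(x,y)\le CL^4\big(1+d_Q(x,y)\big),\qquad d_Q(x,y)\le C\big(d_{\mathcal T}(x,y)+L^4\sqrt\ell\big).$$

*Proof.* Given $Q$, realise the exploration with independent exponential clocks on the sides. W.o.p. all clocks are at most $L^2$. Also w.o.p., the clocks along any simple dual path of $j\ge L^2$ steps sum to at least $j/100$. This is a union bound over at most $Cf2^j$ paths.

Map a triangle revealed in a mixed hole to the element of $\mathcal T$ given by that hole and that time. Map a triangle in a pocket to the element at which the pocket was cut off.

Of two adjacent triangles, the later one is revealed within time $L^2$ of the earlier one. Its image equals or descends from the image of the earlier one. So the two images are within $L^2$. Likewise, a triangle along a passive side has image within $L^2$ of that leaf. The degree bound now gives the first inequality.

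Apply Lemma 5 with $t=L^2\sqrt\ell$, using part (1) from each integer time. The height of $\mathcal T$ is w.o.p. polynomial in $f$, so w.o.p. none of these events occurs.

Take two triangles, and let $t_*$ be the height of the last common ancestor of their images. Both triangles descend from active sides of a single mixed hole just before time $t_*$. So they have a common ancestor that is active at time $(t_*-CL^2\sqrt\ell)^+$ or later. Each triangle is revealed at most $L^2\sqrt\ell$ after the height of its image. The two lines of descent therefore have total duration at most the $\mathcal T$-distance of the images plus $CL^2\sqrt\ell$. The bound on dual paths converts duration into length, which proves the other two claims. ∎

### Brownian coupling

For a continuous function $B$, put $d_B(s,t)=B_s+B_t-2\min_{[s,t]}B$.

Apply the strong approximation theorem [KMT] to simple random walk and to the sequence of peaks of the alternating walk. Then impose the conditionings above, together with the conditioning that makes the simple random walk the contour of $T$. We obtain processes $(B,B')$ whose law has density at most $f^C$ with respect to two independent Brownian motions. W.o.p., on all pairs of points,
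$$|d_T-d_B|\le CL^2,\qquad\big|d_{\mathcal T}-\sqrt8\,\alpha^{-1}d_{B'}\big|\le CL^2.\tag4$$

For $b\ge1$, cut $[0,2m]$ into consecutive **cells** of length $b$. The following hold w.o.p.

* **(G1)** $d_T(x,y)\le L\sqrt{|x-y|}$, where $|x-y|$ is the cyclic distance. Also, $B$ and $B'$ oscillate by at most $L\sqrt b$ on each cell.
* **(G2)** For $1\le\rho\le L^4$, each ball of radius $\rho\sqrt b$ for $d_B$ or $d_{B'}$ meets at most $C\rho^2L^2$ cells.

Property (G1) follows from Gaussian tail bounds. For (G2), fix a centre $s$ in $f^{-1}\mathbb Z$. The part of the ball to the right of $s$ ends once $B$ goes below $B_s-\rho\sqrt b$. From any time in the ball, this happens within a further time $\rho^2b$ with probability bounded below. So w.o.p. that part is covered by $L^2$ intervals of length $\rho^2b$. The left part is symmetric. A union bound over $s$ and dyadic $\rho$ finishes the proof.

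## 4. Gluing barely shrinks distances below scale $\ell$

**Proposition 7.** *Let $1\le b\le\ell$. W.o.p., for every point $x$, the points within $d_M$-distance $\sqrt b/L^{17}$ of $x$ meet at most $L^{11}$ cells.*

*Proof.* Fix $x$, and fix a tree for which (4), (G1) and (G2) hold. By Lemma 3 we may first take $Q$ to be Boltzmann.

**The exploration.** We maintain a set $S$ of centres and a radius $\rho$, starting from $S=\{x\}$ and $\rho=0$. For each centre and each cell, take the smallest interval containing the points of the cell within tree distance $\rho$ of the centre. Let $A$ be the union of these intervals.

The set $A$ is closed under gluing. Indeed, suppose $i<j<i'$ with $i,i'$ in a tree ball, and suppose $j$ is glued to a point outside $[i,i']$. Then $j$ lies on the tree path from $i$ to $i'$, hence in the ball.

Call the points outside $A$ **free**. A hole with no free point is revealed at once. In the other holes, every side is **active** except the original boundary edges with two free endpoints. Each active side is peeled at rate 1.

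When a revealed triangle contains a free point $y$, let $s$ be the boundary distance from $y$ to $A$.

* If $s>b$, add $y$ to $S$.
* If $s\le b$, increase $\rho$ by $L\sqrt s$.

In both cases $y$ joins $A$. In the second case this follows from (G1), because the endpoints of the intervals of $A$ lie in the balls.

Let $\mathcal L$ be the number of active sides. Let $\mathcal L'$ be $\mathcal L$ minus the number of original boundary edges with an endpoint in $A$. Stop when one of
$$|S|,\qquad\rho/(L\sqrt b),\qquad\mathcal L'/b\tag5$$
exceeds $L^2$. Before then, (G2) shows that $A$ is a union of at most $L^{11}$ intervals, each inside a cell. Hence $\mathcal L\le CL^{11}b$.

We claim that, before stopping, the exponential of each quantity in (5) grows in mean at rate at most $CL^{12}/\sqrt b$.

**The first two quantities.** If the third vertex is a free point at distance $s$ from $A$, both new holes have perimeter at least $s$. By (2), a prescribed split whose smaller perimeter is $j$ has probability at most $C\zeta(j)$. Also $\sum_{j\ge s}\zeta(j)\le Cs^{-3/2}$ for $s\le\ell$.

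Summing over active sides, $|S|$ increases at rate at most $C\mathcal Lb^{-3/2}$. A given free point at distance $s\le b$ is hit at rate at most $Cs^{-3/2}$, since each $j$ corresponds to at most two sides. For $s=1$ this bound also covers being an endpoint of the peeled side.

There are at most $2L^{11}$ free points at each distance, and a step hits at most two free points. So the growth rate for the second quantity is at most
$$CL^{11}\sum_{s\le b}s^{-3/2}\sqrt{s/b}\le CL^{12}/\sqrt b .$$

**The third quantity.** Consider an active side. Let $a$ be the number of consecutive non-free vertices of its hole, read leftwards from its left endpoint. Define $a'$ likewise on the right.

For each $i<a$, with probability at least $q_i$ by (2), the step cuts off on the left a hole of perimeter $i+1$ with no free point. It then changes $\mathcal L'$ by at most $-i$. The same holds on the right for $i<a'$. Every other outcome changes $\mathcal L'$ by at most $+1$.

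Use $e^u-1\le u+\min(u^2,|u|)$ for $u\le1$, together with (2) and (3). The increment $\Delta$ of $\mathcal L'$ satisfies
$$\begin{aligned}\mathbb E e^{\Delta/b}-1&\le\frac1b\Big(1-\sum_{i<a}(i+1)q_i-\sum_{i<a'}(i+1)q_i\Big)+Cb^{-3/2}\\&\le\frac Cb\Big(b^{-1/2}+(a+1)^{-1/2}+(a'+1)^{-1/2}\Big).\end{aligned}$$
There are at most $L^{11}$ free arcs, so each value of $a$ or $a'$ occurs for at most $L^{11}$ active sides. The sum over active sides is at most
$$Cb^{-1}\big(\mathcal Lb^{-1/2}+\sqrt{L^{11}\mathcal L}\big)\le CL^{11}/\sqrt b .$$
This proves the claim. By Markov's inequality, w.o.p. the process has not stopped at time $t_1=\sqrt b/L^{12}$.

**Comparison with the ball.** Now condition on the size of $Q$. W.o.p. no active side waits longer than $L^2$, and all degrees are at most $L^2$.

Call a vertex *reached* if it lies in $A$ or on a revealed triangle. All unexplored sides at a reached vertex are active. So all its neighbours are reached within a further time $CL^4$. The reached points form $A$, which is closed under gluing. Hence at time $t_1$ the set $A$ contains every point within $d_M$-distance $t_1/(CL^4)$ of $x$. A union bound over $x$ completes the proof. ∎

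## 5. Proof of Theorem 1

Take two independent Brownian motions $B,B'$ and $N$ consecutive cells. Join two cells when they contain times $s,t$ with $d_B(s,t)=0$ or $d_{B'}(s,t)=0$. The resulting graph $G_N$ is the $\sqrt2$-mated-CRT map on $N$ vertices. We use two known facts.

* For each $\varepsilon>0$, $\operatorname{diam}G_N\le N^{1/d+\varepsilon}$ except with probability smaller than every power of $N$. This bound is proved in [GHS19] with an exponent $\chi$, and $\chi=1/d$ is proved in [GP].
* In the bi-infinite graph, the ball of radius $r$ about a fixed vertex almost surely has $r^{d+o(1)}$ vertices [DG, Theorem 1.6].

They imply that, except with probability smaller than every power of $N$,
$$N^{1/d-\varepsilon}\le\operatorname{diam}G_N\le N^{1/d+\varepsilon}.\tag6$$

To see the lower bound, take a block of $j$ vertices in the bi-infinite graph and cut it into sub-blocks of $j'=j^{1-\eta}$ vertices. A vertex has a neighbour outside the block exactly when $B$ or $B'$ attains in its cell a running minimum seen from an end of the block. On average $O(j^{\eta/2})$ sub-blocks contain such a boundary vertex.

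Put $r=(j')^{1/d+\eta'}$ with $\eta'\ll\eta$. W.h.p. every sub-block has diameter at most $r$. Call a vertex typical if its ball of radius $3r$ has at most $j'j^{\eta/4}$ vertices. W.h.p. all but $o(j)$ vertices are typical, and at most $j'j^{\eta/4}$ typical vertices lie within $r$ of a given sub-block. So w.h.p. some vertex is farther than $r$ from all boundary vertices. This event depends only on the increments in the block. Taking $N^\eta$ independent blocks, with $\eta$ small, gives (6).

**Proposition 8.** *Let $m\ge\sqrt f$, $N=\lceil2m/\ell\rceil$ and $b=2m/N$. Build $G=G_N$ from the processes in (4), and identify points with their cells. W.o.p., for all points $x,y$,*
$$L^{-C}d_G(x,y)-1\le d_M(x,y)/\sqrt\ell\le L^C\big(d_G(x,y)+1\big).$$

*Proof.* Here $\max(1,\ell/2)\le b\le\ell$. By (4), (G1) and Proposition 6, points in equal or adjacent cells are within $L^C\sqrt\ell$ in $T$ or in $Q$. This gives the upper bound.

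The cells meeting a $d_B$-ball form a connected subgraph of $G$, because balls in a real tree are connected. Cut a tree geodesic into pieces of length $\sqrt b$ and use (G2). This gives $d_G\le CL^2(1+d_B/\sqrt b)$, and likewise for $B'$.

A geodesic of $M$ from $x$ to $y$ lifts to a sequence of points. Consecutive points are glued, in which case put $r_i=0$, or are joined by a path of length $r_i$ in $Q$. Then $\sum r_i=d_M(x,y)$. By (4) and Proposition 6, step $i$ has $G$-length at most $L^C(1+r_i/\sqrt b)$.

By Proposition 7, the sequence visits at most $L^{C}(1+d_M(x,y)/\sqrt b)$ distinct cells. Erase loops from the sequence of cells and sum over the remaining steps. This gives the lower bound. ∎

**Upper bound in Theorem 1.** By Proposition 6, every vertex is within $L^C\sqrt\ell$ of $T$. If $m\le\sqrt f$, property (G1) then gives $\operatorname{diam}M\le L^Cf^{1/4}$.

If $m\ge\sqrt f$, then $N\asymp m^2/f$ and $\sqrt\ell\,N^{1/d}\asymp R$. Fix a small $\eta>0$ and apply Proposition 8. Use (6) when $N\ge f^\eta$, where it holds w.o.p., and use $\operatorname{diam}G\le N$ otherwise.

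**Lower bound for $m\ge f^{1/2-\eta}$.** If $m\ge f^{1/2+\eta}$, use Proposition 8 and (6). Otherwise apply Proposition 7 with $b=\min(\ell,m/L^{12})$. There are more than $L^{11}$ cells, so the $d_M$-diameter of $T$ is at least $\sqrt b/L^{17}\ge f^{-C\eta}R$.

**Lower bound for $m<f^{1/2-\eta}$.** We use the scaling limits of [CLG] for the uniform infinite planar triangulation. After $j$ steps of any peeling that fills in finite holes, the perimeter and volume processes have orders $j^{2/3}$ and $j^{4/3}$. The hull of radius $r$ has perimeter and volume of orders $r^2$ and $r^4$.

Peel by layers until the perimeter first equals $p=2m$. The remainder is the uniform infinite triangulation of the $p$-gon. Explore its hull of radius $r=f^{1/4-\eta/4}$ around the boundary. Since $p\ll r^2$, w.h.p. we stay inside the original hull of radius $2r$. So the new hull has $v=o(f)$ new vertices, takes $o(f^{3/4})$ steps, and leaves a hole of perimeter $p'=o(\sqrt f)$.

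A given such hull has probability $\lambda_c^vC_{p'}/C_p$. In $Q$ it occurs with probability $N(n-v,p')/N(n,p)$, which is asymptotically the same by (1). These events in $Q$ are disjoint, because the remaining hole contains most of the vertices. So w.h.p. $Q$ has a vertex at distance $r$ from its boundary, and $\operatorname{diam}M\ge r$.

Since $\eta$ is arbitrary, Theorem 1 follows. ∎

## 6. Shortcuts in the half-plane

Let $H$ be the uniform infinite half-plane triangulation or quadrangulation, with simple boundary $\mathbb Z$ (see [AC]). Its law is invariant under translation and reflection.

Consider a given finite region along the boundary, with $v$ vertices off the boundary, whose removal leaves a simple boundary longer by $\Delta$. It occurs with probability
$$\lambda_c^v\,12^\Delta\ \text{ (triangulations)},\qquad12^{-v}\,54^{\Delta/2}\ \text{ (quadrangulations)},\tag7$$
and the remainder is then a copy of $H$.

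A **chord** is a pair of boundary points $x<y$. Its **cost** is $d_H(x,y)$ and its **span** is $y-x$. It **jumps** an interval $I$ if $I\subset[x,y]$. Let $w(I)$ be the least cost of a chord jumping $I$. Put
$$\kappa=1/\sqrt\pi\ \text{ (triangulations)},\qquad\kappa=\sqrt{2/(3\pi)}\ \text{ (quadrangulations)}.$$

**Lemma 9.** *Always $\mathbb P(w(I)\le r)\le Cr/\sqrt{|I|}$. If $1\ll r\ll\sqrt{|I|}$, then $\mathbb P(w(I)\le r)\sim\kappa r/\sqrt{|I|}$.*

*Proof.* **Triangulations.** Remove the faces incident to $(-\infty,0]$ and the finite regions they cut off. Let $O\ge1$ be the right end of the removed part of the boundary. The remainder, rooted at $O$, is a copy of $H$ independent of $O$. To see this, do the same with $[-j,0]$ and let $j\to\infty$, using local finiteness.

The left boundary half-line of the remainder is at distance exactly 1 from $(-\infty,0]$. So $w([0,j])$ is the number of independent copies of $O$ needed for their sum to reach $j$.

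By (7), the expected number of edges joining two given points at boundary distance $j$ is $12^{1-j}Z_{j+1}=12q_j$, where now $\ell=\infty$. By (3), the expected number of edges from $(-\infty,0]$ to $[1,\infty)$ is $12\sum_jjq_j=2\sqrt3$.

These edges are nested, and $O$ is the right end of the outermost one. Given such an edge and what lies under it, the probability that it is outermost is a constant. That constant must be $1/(2\sqrt3)$. Hence
$$\mathbb P(O=y)=2\sqrt3\sum_{j\ge y}q_j .$$
Since $q_j\sim\frac{\sqrt3}{8\sqrt\pi}j^{-5/2}$, we get $\mathbb P(O>y)\sim\kappa/\sqrt y$. Both claims now follow from the standard one-big-jump estimate for sums with a tail of index $1/2$.

**Quadrangulations.** Remove instead the faces incident to the *even* points of $(-\infty,0]$. A *crossing* is an edge or a face diagonal from such a point to a positive point. Let $y$ be the right end of the outermost crossing. Put $O=y$ if that crossing is an edge, and $O=y-1$ if it is a diagonal.

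On the new boundary, the vertices at distance 1 from the even points occupy the positions $O,O-2,\dots$. So the procedure can be iterated, and $w([0,j])$ differs by at most 2 from the corresponding renewal count.

Let $e_i$ be the expected number of edges joining two given points at boundary distance $2i-1$. The partition functions in [AC] give $e_1=4/3$ and
$$e_i=54^{1-i}\,\frac{8^i(3i-4)!}{(i-2)!\,(2i)!}\sim\frac{i^{-5/2}}{\sqrt{3\pi}}\qquad(i\ge2).$$
Put $\Sigma=\sum e_i$. The peeling probabilities sum to one, which reads $\frac38+\frac13\Sigma+\frac1{18}\Sigma^2=1$. So $\Sigma=3/2$. The mean change of boundary length in a peeling step is $2-\sum ie_i$, and it vanishes [AC]. So $\sum ie_i=2$.

Now take a face with a crossing diagonal of span $2i$. Its lower corner is off or on the boundary. By (7), these two cases contribute the weight
$$g_i=\tfrac92e_{i+1}+\sum_{j+j'=i+1}e_je_{j'}.$$
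Thus $g_i\sim\frac{15}2e_i$ and $\sum ig_i=6$. For the diagonal to be outermost, the upper corner must be off the boundary or on its left part. This contributes the factor $\frac1{12}+\frac1{54}\Sigma=\frac19$.

Let $p_0$ be the probability that the boundary edge $(0,1)$ is the only crossing. A crossing edge is outermost with conditional probability $p_0$. A diagonal as above is outermost exactly when all crossings of the remaining half-plane are edges ending at its point 1. This has probability $\Sigma p_0=\frac32p_0$.

Each of the spans $2i-1$ and $2i$ has $i$ placements. So $1=p_0\sum_ii(e_i+g_i/6)=3p_0$, and
$$\mathbb P(O>2t)\sim\frac13\sum_{i>t}(i-t)\Big(e_i+\frac{g_i}6\Big)\sim\frac1{\sqrt{3\pi t}}=\frac\kappa{\sqrt{2t}}.$$
We conclude as before. ∎

The **$r$-hull** of an interval $I$ consists of the faces incident to vertices at distance less than $r$ from $I$, together with the finite regions they cut off. It is revealed by peeling in layers. It determines $\min(d_H(x,\cdot),r)$ for $x\in I$. If it covers an interval $J$ on one side of $I$, then $w(J)\le r+1$.

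**Lemma 10.**

1. *Suppose a finite peeling exploration leaves all edges of $J$ on the boundary of the unexplored half-plane. Then the conditional probability of $w(J)\le r$ is at most $Cr/\sqrt{|J|}$.*
2. *Take at most four intervals with mutual gaps at least $g$, and let $r\ge1$. Up to total variation $Cr/\sqrt g$, the function $\min(d_H,r)$ on their union has the law it would have if they lay in separate independent half-planes.*

*Proof.* (1) A path from the left of $J$ to its right contains a subpath that does the same in the unexplored half-plane. Apply Lemma 9.

(2) Reveal the $r$-hulls one after another, each in the current unexplored half-plane. By Lemma 9, each extends less than $g/3$ along the boundary, except with probability $Cr/\sqrt g$. They are then disjoint, and they are the true hulls. ∎

**Lemma 11.** *Fix $\varepsilon,A>0$. Let $1\ll r\ll k$, $I_0=[-\varepsilon k^2,\varepsilon k^2]$ and $\mathcal N=\{w(I_0)\le r\}$. Let $(x_*,y_*)$ be a cheapest chord jumping $I_0$.*

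1. *Conditionally on $\mathcal N$, w.h.p. every chord in $[-Ak^2,Ak^2]$ of cost at most $r$ either has span $o(k^2)$ or has its ends within $o(k^2)$ of $x_*$ and $y_*$.*
2. *The law of $(x_*/k^2,\,y_*/k^2,\,w(I_0)/r)$ restricted to $\mathcal N$, multiplied by $k/r$, converges weakly to*
$$\tfrac34\kappa\,(y-x)^{-5/2}\,dx\,dy\,du\qquad\text{on }\{x<-\varepsilon,\ y>\varepsilon,\ 0<u<1\}.$$

*Proof.* By Lemma 9, $\mathbb P(\mathcal N)\asymp r/k$, and $(x_*,y_*)/k^2$ is tight given $\mathcal N$.

(1) Fix $\eta>0$. Consider two chords in the window, of cost at most $r$ and span at least $4\eta k^2$, whose right ends differ by at least $4\eta k^2$. By symmetry it suffices to show that such a pair exists with probability $o(r/k)$.

Given such a pair, there are intervals $J<I<J'$ of the grid $\eta k^2\mathbb Z$ such that one chord jumps $J$ and ends in $I$, while the other jumps $J'$. There are boundedly many such triples.

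Fix one, and reveal the $r$-hull of $I$. Stop as soon as the nearer half of $J$ or of $J'$ is covered. The first chord forces us to stop, and stopping has probability $O(r/k)$.

If both halves become covered at the same step, the last face shows that $w(I)\le2$. This has probability $O(1/k)$. Otherwise the farther half of $J$ or of $J'$ is still unexplored and must be jumped. By Lemma 10 this has conditional probability $O(r/k)$. The total is $O(r^2/k^2+1/k)=o(r/k)$.

(2) For $x<-\varepsilon$, $y>\varepsilon$ and $0<u\le1$, Lemma 9 gives
$$\frac kr\,\mathbb P\big(w([xk^2,yk^2])\le ur\big)\to\kappa u(y-x)^{-1/2}.$$
By (1) and tightness, this is the mass that any subsequential limit gives to $(-\infty,x]\times[y,\infty)\times[0,u]$, at its continuity points. Differentiating gives the density. ∎

## 7. Renormalisation

### Two infinite models

In the **one-ended model**, $H$ is glued along the tree whose contour function is an independent two-sided simple random walk.

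In the **spine model**, the tree is a copy of $\mathbb Z$, the spine, with an independent critical geometric Galton–Watson tree attached on each side of each vertex. The two sides are glued to independent half-planes $H^+$ and $H^-$. In each half-plane, point $0$ is the first corner of spine vertex $0$. Along each of the four half-lines of points the contour is a simple random walk. So the trees hanging off the spine can be viewed as parts of one-ended models.

A **chain** is a sequence of points in which each step is a gluing, at cost 0, or a chord. Distances after gluing are least costs of chains. For a set $W$ of points, let $D^W$ denote the least cost of chains staying in $W$.

A **segment** $P$ is the sequence of interior vertices of a tree path, and $|P|$ is their number. It is **monotone** if the path follows an ancestral line or the spine. Ancestral lines lead to infinity in the first model and to the spine in the second.

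Delete the first and last edges of the path. The corners of the component containing $P$ form the **band** $W$ of $P$. For a monotone segment, the band consists of two boundary intervals, its **sides**. Define
$$D(P)=1+D^W(\text{first vertex of }P,\ \text{last vertex of }P).$$
Then $D(P)\le|P|$, and $D$ is subadditive when a segment is cut into pieces.

Let $a(j)$ be the mean of $D(P)$ for a spine segment with $j$ vertices. Put $c_s=a(2^s)/2^s$. By subadditivity, $c_s$ is nonincreasing.

**Lemma 12.** $c_s\ge1/(Cs)$ *for $s\ge1$.*

*Proof.* Start from all points up to the last corner of a spine vertex. In both half-planes, reveal the faces incident to this half-line. Then advance to the first spine vertex whose last corners lie beyond both revealed regions, and repeat. After $t$ rounds we have covered the $t$-neighbourhood of the starting set.

The advances along the spine are i.i.d. By Lemma 9, the boundary overshoot exceeds $j$ with probability $O(j^{-1/2})$. The time $\theta_x$ for simple random walk to descend by $x$ satisfies $\mathbb E\theta_x^{-1/2}\le C/x$. So an advance exceeds $x$ with probability $O(1/x)$. With probability at least $1/2$, therefore, $t$ rounds advance by at most $Ct\log t$. ∎

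From now on we write
$$k=2^s,\quad\tau=\lfloor s^{1/4}\rfloor,\quad\Lambda=2^\tau,\quad c=c_s,\quad\bar c=c_{s-\tau},\quad\mathrm{err}=Ck\Lambda^{-1/10}.$$
By Lemma 12, every negative power of $\Lambda$ is negligible compared with every power of $c$. The **window** is the set of points with $|x|\le k^2\Lambda^{1/100}$.

### Laws of large numbers

**Lemma 13.** *In both models, with probability $1-O(\Lambda^{-1/4})$, every monotone segment $P$ whose band $W$ lies in the window satisfies*
$$D(P)\le\bar c\,|P|+\mathrm{err},\qquad D^W(x,y)\le\bar c\,d_T(x,y)+\mathrm{err}\quad(x,y\in W).\tag8$$

*Proof.* In the one-ended model, cut the ancestral line of a fixed point into segments $P_1,P_2,\dots$ of $k'=k/\Lambda$ vertices. Their hanging forests are independent, and each has the law of the forest of a spine segment.

The variable $D(P_i)$ depends only on this forest and on $\min(d_H,k')$ in the band. For $i<j$, the gaps between the four sides of $P_i$ and $P_j$ contain descent times by $(i-1)k'$ or $(j-i-1)k'$. Lemma 10(2) and $\mathbb E\theta_x^{-1/2}\le C/x$ give
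$$\big|\mathbb E\,(D(P_i)-\bar ck')(D(P_j)-\bar ck')\big|\le Ck'^2\Big(\frac1i+\frac1{j-i}\Big).$$
So $\sum_{i\le j}(D(P_i)-\bar ck')$ has second moment at most $Ck'^2j\log(2j)$.

For $j\le2\Lambda^{1.01}$, this sum exceeds $k\Lambda^{-0.1}$ in absolute value with probability $O(\Lambda^{-0.78})$. Take a union bound over the multiples $j$ of $\lceil\Lambda^{0.9}\rceil$, and over starting points in a grid of mesh $k^2\Lambda^{-0.3}$ in the window. This costs a factor $O(\Lambda^{0.42})$. The same argument applies along the spine.

By Gaussian bounds, two more things hold except with probability $O(\Lambda^{-1})$. The window has tree diameter at most $k\Lambda^{0.01}$, and each of its points is within tree distance $k\Lambda^{-0.1}$ of the grid.

So all but $O(k\Lambda^{-0.1})$ vertices of $P$ form a run of segments $P_i$ between two controlled indices. Subadditivity gives the first inequality. For the second, note that the tree path from $x$ to $y$ splits into at most three monotone paths whose bands lie in $W$. ∎

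Call $s$ **regular** if $c_{s-\tau}\le(1+s^{-1/4})c_{s+\tau}$. By monotonicity and Lemma 12,
$$\sum_{S\le s\le2S}\log(c_{s-\tau}/c_{s+\tau})\le CS^{1/4}\log S .$$
So at most $CS^{1/2}\log S$ values in $[S,2S]$ are irregular, and regular values have density one.

Let $P$ be a fixed spine segment with $j\asymp k$ vertices. Subadditivity gives $a(\Lambda k)\le(\Lambda k/j)a(j)+j$. Hence $a(j)\ge cj-o(ck)$ along regular $s$. The band of $P$ lies in the window except with probability $O(\Lambda^{-1/200})$. So by (8), $D(P)\le cj+o(ck)$ outside an event that contributes $o(ck)$ to the mean. Therefore, along regular $s$,
$$D(P)=c|P|+o(ck)\quad\text{in probability}.\tag9$$

Call a chain **short** if consecutive points are within tree distance $\varepsilon_sk$. Here $\varepsilon_s\to0$ is any prescribed sequence.

Let $s$ be regular, and consider a short chain from $x$ to $y$. Let $P_i$ be boundedly many disjoint monotone segments of the tree path from $x$ to $y$, each of length of order $k$ and satisfying (8). Then
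$$\text{cost of the chain}\ \ge\ \sum_iD(P_i)-o(ck).\tag{10}$$
Indeed, project the chain onto the tree path. The points that project into $P_i$ form its band. Between its last visit before $P_i$ and its first visit beyond $P_i$, the chain stays in this band. That subchain starts and ends within tree distance $o(k)$ of the two ends of $P_i$. By (8) it costs at least $D(P_i)-o(ck)$. The subchains for different $i$ are disjoint.

Fix $\varepsilon>0$, and let $I_0=[-\varepsilon k^2,\varepsilon k^2]$ and $r=\lceil3ck\rceil$. Let $\widehat{\mathbb P}$ be the spine model conditioned on $w(I_0)\le r$ in $H^+$.

**Lemma 14.** *Let $s\to\infty$ along regular values with $c\to0$, and fix $A$. W.h.p., every short chain between points $x,y$ with $|x|,|y|\le Ak^2$ costs at least $c\,d_T(x,y)-o(ck)$. This holds in both models, and also under $\widehat{\mathbb P}$.*

*Proof.* The conditioning has probability of order $c$, so (8) holds w.h.p. under $\widehat{\mathbb P}$ too.

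Fix $\eta>0$. Cut the spine, or the ancestral line of a fixed point, into segments of $\eta k$ vertices. On an ancestral line, discard the first segment. Call a segment **bad** if $D(P)<(1-\eta)c|P|$. This event depends only on the tree and on the $\lceil\eta ck\rceil$-hulls of the two sides.

The sides lie in different half-planes or have a gap of order $k^2$. By Lemma 10(2) and (9), a given segment is bad with probability $o(1)$.

We claim that
$$\widehat{\mathbb P}(P\text{ is bad})\le C_\varepsilon\eta+o(1).\tag{11}$$
The tree is independent of the conditioning. Except with probability $C_\varepsilon\eta$, both sides have length at most $|I_0|/8$. They then avoid a subinterval of $I_0$ of length $|I_0|/4$. Let $J$ be its middle third.

Reveal the hulls of the sides. They reach $J$ with probability at most $C_\varepsilon\eta c$. If they do not, then by Lemma 10(1) the event $w(I_0)\le r$ has conditional probability at most $C_\varepsilon c$. So, for such trees, the probability that $P$ is bad and $w(I_0)\le r$ is at most $C_\varepsilon\eta c+o(c)$. Dividing by the probability of the conditioning gives (11).

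Now fix a finite grid in $[-Ak^2,Ak^2]$. If it is fine enough, then with probability close to one every point is within tree distance $\eta'k$ of it.

The tree paths between grid points have length $O(k)$ in probability, so they involve $O(1/\eta)$ of our segments. By (11), the bad ones have total length $O(\eta k)$ in probability, with constants depending on the grid. Apply (10) to the good segments contained in the path from $x$ to $y$. Let $s\to\infty$, then $\eta\to0$, then $\eta'\to0$. ∎

### The recursion

**Proposition 15.** *For all large $s$, $c_s-c_{s+1}\le C\bar c^{\,2}$. Moreover $c_s\to0$, and along regular $s$,*
$$c_s-c_{s+1}\sim\frac{\kappa\log2}{\sqrt{2\pi}}\,c_s^2 .$$

*Proof.* Let $P_-$, $P_+$ and $P$ be the spine segments $[-k,-1]$, $[0,k-1]$ and $[-k,k-1]$. Let $W_-$, $W_+$ and $W$ be their bands, and let $o_\pm$ be the ends of $P$. Put
$$F=D(P_-)+D(P_+)-D(P)\in[0,2k],\qquad g(x,y)=2k-d_T(o_-,x)-d_T(y,o_+).$$
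Then $\mathbb EF=2k(c_s-c_{s+1})$.

Let $\mathcal U$ be the event that (8) holds and $W$ lies in the window. Its complement contributes $o(c^2k)$ to $\mathbb EF$.

**Step 1: a bound scale by scale.** Take an optimal chain for $P$. It uses at least one chord with $x<0\le y$. Define $J\in\{2,4,8,\dots\}$ by requiring that the largest value of $\max(|x|,y)$ over such chords lies in $[J/2,J)$.

Let $\omega_j$ be the tree diameter of the set of points with $|x|\le j$, so that $\mathbb E\omega_j^2\le Cj$. Put
$$\rho_j=C\big(\bar c\min(\omega_j,k)+\mathrm{err}\big).$$

Work on $\mathcal U$. Stop the chain just before it first leaves $W_-$, and complete it inside $W_-$ using (8). Treat its last entrance into $W_+$ in the same way. Together with $F\le D(P_-)+D(P_+)$, this shows that $F\le\rho_J$.

By optimality and (8), the chord defining $J$ costs at most $\rho_J$. It jumps $[0,J/2]$ or $[-J/2,0]$. Since $\rho_j$ depends only on the tree, Lemma 9 gives
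$$\mathbb E[F;\,\mathcal U,\,J=j]\le\mathbb E\big[\rho_j\min(1,C\rho_j/\sqrt j)\big]\le C\bar c^{\,2}\,\frac{\min(j,k^2)}{\sqrt j}+C\,\mathrm{err}.\tag{12}$$
Summing over the $O(s)$ possible values of $j$ proves the first claim.

**Step 2: $c_s\to0$.** Suppose $c_s\to c_\infty>0$. Then $\mathbb EF=o(k)$.

Along regular $s$, consider the probability that $H^+$ has a chord of cost at most $c_\infty k/2$ from $[-2k^2,-k^2]$ to $[k^2,2k^2]$. It cannot tend to zero, since that would contradict Lemma 11(2) with $r/k\to0$ slowly enough.

Independently, with probability bounded below, these two intervals lie in $W$ and $g\ge k$ on their product. When both events occur, (8) and (9) give $F\ge c_\infty k/2-o(k)$. This is a contradiction.

**Step 3: the main term.** Let $s$ be regular. On $\mathcal U$, both $F$ and the cost of every chord in the three optimal chains are at most $r=\lceil3ck\rceil$. Let $\mathcal N^\pm$ be the event that $w(I_0)\le r$ in $H^\pm$.

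We first bound the contribution to $\mathbb EF$ from outside $\mathcal N^+\cup\mathcal N^-$. By (12), the values $J\le\sqrt\varepsilon\,k^2$ contribute $O(\varepsilon^{1/4})c^2k$.

For larger $J$, up to symmetry, the interval $[0,\sqrt\varepsilon k^2/2]$ is jumped at cost at most $r$, while $[-\varepsilon k^2,\sqrt\varepsilon k^2/2]$ is not. By the asymptotics in Lemma 9, this has probability $O(\varepsilon^{1/4})c$. So it also contributes $O(\varepsilon^{1/4})c^2k$.

The event $\mathcal N^+\cap\mathcal N^-$ has probability $O(c^2)$, so it is negligible.

It remains to work under $\widehat{\mathbb P}$. By Lemmas 9 and 11 and equicontinuity of the rescaled contour, w.h.p. every chord in $W$ of cost at most $r$ is of one of two kinds.

* It joins points at tree distance $o(k)$.
* It has its ends within $o(k^2)$ of $x_*$ and $y_*$. It then jumps $I_0$, so it costs at least $w(I_0)$.

No chord of the second kind lies inside $W_-$ or $W_+$. So $D(P_\pm)=ck+o(ck)$, by (8) and Lemma 14. If $x_*$ or $y_*$ is outside $W$, then w.h.p. $W$ contains no such chord either, and $D(P)=2ck+o(ck)$.

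If $x_*,y_*\in W$, then
$$D(P)=\min\big\{2ck,\ c\,d_T(o_-,x_*)+w(I_0)+c\,d_T(y_*,o_+)\big\}+o(ck).$$
The upper bound is (8). For the lower bound, apply Lemma 14 to the parts of the chain before its first chord of the second kind and after its last one. Unless the first part ends near $x_*$ and the last part starts near $y_*$, these two parts already cost $2ck-o(ck)$.

Thus, in $\widehat{\mathbb P}$-probability,
$$F=\big(c\,g(x_*,y_*)-w(I_0)\big)^+\,\mathbf 1_{x_*,y_*\in W}+o(ck).$$

By Donsker's theorem, $g(-tk^2,t'k^2)/k$ converges to $B_t+B'_{t'}$. Here $B,B'$ are independent standard Brownian motions, and $W$ corresponds to the times before their hitting times $\theta,\theta'$ of 1. For $v\le2$ we have $\int_0^1(v-3u)^+du=(v^+)^2/6$.

Apply Lemma 11(2), add the two half-planes, and let $\varepsilon\to0$. This gives
$$\mathbb EF\sim\tfrac34\kappa\,\mathcal I\,c^2k,\qquad\mathcal I=\mathbb E\int_0^\theta\!\!\int_0^{\theta'}\frac{\big((B_t+B'_{t'})^+\big)^2}{(t+t')^{5/2}}\,dt'\,dt .$$

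**Step 4: the integral.** Write
$$(t+t')^{-5/2}=\frac2{3\sqrt{2\pi}}\int_0^\infty\mu^4e^{-\mu^2(t+t')/2}\,d\mu .$$
Put $R(x)=e^{-\mu|x|}/\mu$. The resolvent density at rate $\mu^2/2$ of Brownian motion killed at 1 is $R(x)-e^{-\mu}R(x-1)$.

We have $R*R(x)=\mu^{-3}(1+\mu|x|)e^{-\mu|x|}$. Hence, for $v\ge0$,
$$e^{-\mu v}\int\big((x+v)^+\big)^2\,R*R(x)\,dx=\mu^{-6}\xi(\mu v),$$
where
$$\xi(u)=(4u^2+16)e^{-u}-(8+2u)e^{-2u}.$$
It follows that
$$\mathcal I=\frac2{3\sqrt{2\pi}}\int_0^\infty\frac{\xi(0)-2\xi(\mu)+\xi(2\mu)}{\mu^2}\,d\mu .$$
Integrating by parts and using Frullani's formula, the last integral equals $-2\xi'(0)\log2=4\log2$. So $\mathcal I=8\log2/(3\sqrt{2\pi})$. Substituting into $\mathbb EF=2k(c_s-c_{s+1})$ completes the proof. ∎

The increments of $1/c_s$ are nonnegative, and they converge to $\kappa\log2/\sqrt{2\pi}$ along a set of density one. So $c_s\le C/s$, and $c_s\asymp1/s$ by Lemma 12. The first claim of Proposition 15 then shows that all increments of $1/c_s$ are bounded. Hence all large $s$ are regular, and
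$$c_s\sim\frac{\sqrt{2\pi}}{\kappa\log k}.\tag{13}$$

## 8. Proof of Theorem 2

Choose $k=2^s\asymp\sqrt m$, and now put $r=k/\sqrt s$, so that $ck\ll r\ll k$. By (13), $c\sim K/\log m$ with $K=2\sqrt{2\pi}/\kappa$. This equals $2\sqrt2\,\pi$ for triangulations and $2\sqrt3\,\pi$ for quadrangulations.

Take an interval $I$ of length $O(m)$ in the one-ended model. W.h.p. the following hold.

* **(a)** Every chord of cost less than $r$ with an end in $I$ has span $o(m)$.
* **(b)** Every monotone segment with band in $I$ satisfies (8) and $D(P)=c|P|+o(ck)<r$.

Property (a) is Lemma 9 applied on a fine grid. By (a) and (8), optimal chains in these bands are short, so (b) follows from Lemma 14. Both properties depend only on the contour increments in $I$ and on the $r$-hull of $I$.

**Transfer to the finite map.** Let $I$ be an arc covering five sixths of the boundary of $Q$, which has length $p=2m$. Re-root $T$ at the middle of the complementary arc. The contour increments on $I$ then have bounded density with respect to simple random walk, by the ballot theorem and the local limit theorem.

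In $H$, peeling steps are i.i.d. The change of boundary length is centred with tail $O(j^{-3/2})$, and the number of revealed vertices has tail $O(j^{-3/4})$ [AC]. So $o(p^{3/2})$ steps w.h.p. change the boundary length by $o(p)$ and reveal $o(p^2)$ vertices.

The $r$-hull of $I$ w.h.p. extends only $o(p)$ beyond $I$. Each step removes the next vertex of the current layer with probability bounded below. So a layer of length $O(p)$ takes $O(p)$ steps, and the whole hull takes $O(rp)=o(p^{3/2})$ steps. In the notation of (7), it therefore has $v=o(p^2)=o(f)$ and $\Delta=o(p)$ w.h.p.

For triangulations, a given such hull occurs in $Q$ with probability $N(n-v,p+\Delta)/N(n,p)$. By (1), this is asymptotic to (7).

For quadrangulations, the number of maps with $n$ inner vertices and simple boundary $2m$ is [BG]
$$3^{n-1}\frac{(3m)!}{m!\,(2m-1)!}\,\frac{(2n+3m-3)!}{n!\,(n+3m-1)!}.$$
For $1\ll m=O(\sqrt n)$ this is asymptotic to $\text{const}\cdot\sqrt m\,54^m\,12^n\,n^{-5/2}e^{-9m^2/(4n)}$, which gives the same conclusion.

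So the $r$-hulls of $I$ in $Q$ and in $H$ are at total variation distance $o(1)$. Hence (a) and (b) hold w.h.p. in the finite model. Apply this to three arcs $I_1,I_2,I_3$ whose complements are disjoint.

**Conclusion.** Take any tree path, from $u$ to $v$. Cut it at the projections of the six endpoints of the arcs and of the three roots. This gives at most ten pieces, and their bands contain none of these nine points.

Each side of such a band lies inside one of the three complementary arcs or avoids all three. So both sides lie in some $I_t$. The piece is monotone for the corresponding root, and (b) applies to it. Summing over the pieces gives
$$d_M(u,v)\le c\,d_T(u,v)+o(ck),$$
uniformly in $u,v$.

In particular, an optimal chain from $u$ to $v$ costs less than $r$. By (a) and equicontinuity of the rescaled contour, it is short. Apply (10) to the pieces of length at least $\eta k$, use (b), and let $\eta\to0$. This gives
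$$d_M(u,v)\ge c\,d_T(u,v)-o(ck),$$
again uniformly.

This proves the first assertion of Theorem 2. The second follows from Aldous's theorem [Al] that $(T,d_T/\sqrt{2m})$ converges to the tree coded by a standard Brownian excursion. ∎
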